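\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath,amsthm}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\half}{{\textstyle \frac{1}{2}}}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\begin{center}
{\Large \bf Nonlinear stability for Prendergast's magnetic field\\[2mm]
in a stratified star}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}{\bf Abstract}\end{center}

We prove that the mixed poloidal-toroidal magnetic field found by Prendergast
in 1956 is nonlinearly stable, up to rotations, for compressible ideal
magnetohydrodynamics in a stably stratified ball of gas with fixed gravity.
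The field must be weak compared with the gas pressure, but the perturbations
are three-dimensional and have no symmetry.
The proof combines the energy with magnetic helicity and with the magnetic
flux through material surfaces, which buoyancy keeps close to spheres.
It shows that the equilibrium has the least potential energy among all its
frozen-in deformations.
In the Boussinesq approximation we obtain the same stability in the whole
space, with no wall.

\section{Introduction.}

Many stars carry large-scale magnetic fields that last far longer than the
time an Alfv\'en wave needs to cross them. Such a field is believed to be a
stable equilibrium of the equations of ideal magnetohydrodynamics (MHD).
The classical candidate is the explicit field of Prendergast
\cite{Prendergast}. It has linked poloidal and toroidal parts, it vanishes
outside a ball, and it carries no surface current.

Whether a self-confined field of this kind is stable is an old problem; see
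the survey \cite{BS17}. Purely toroidal fields were shown to be unstable by
Tayler \cite{Tayler}, and purely poloidal ones by Markey \& Tayler \cite{MT}
and Wright \cite{Wright}. Simulations of stably stratified stars produce
long-lived mixed fields, see \cite{BS04}, and relatives of Prendergast's field
obtained by a variational argument in \cite{DM} survive numerical tests, see
\cite{DBM}. Searches in barotropic stars found only unstable fields, see
\cite{LJ,Mitchell}, in line with the view of Reisenegger \cite{Reisenegger}
that stratification is essential. On the analytical side, Akg\"un et al.\
\cite{Akgun} studied the second variation of energy along particular families
of displacements. Kaufman et al.\ \cite{Kaufman} found numerically a slow
resistive instability of Prendergast's field, whose growth rate decreases with
the resistivity. This leaves the ideal problem open.

The nonlinear stability theorems closest to ours concern force-free fields.
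Woltjer's minimizers of energy at fixed helicity \cite{Woltjer} are stable in
a conducting container, see also \cite{AK}, but they fill the container and
are held in by its wall. Abe \cite{Abe} proved stability of Chandrasekhar's
force-free fields, for axisymmetric perturbations and with a uniform field at
infinity. We know of no proof of stability under general three-dimensional
perturbations, even at the linear level, for Prendergast's field or for any
other field confined to the interior of a star.

This paper gives such a proof. The mechanism is as follows. Helicity is a
bilinear pairing of the toroidal field with the radial flux. If matter moved
only along spheres, the mean square flux through each sphere would be
conserved, and an expansion in spherical harmonics shows that Prendergast's
dipole is then the cheapest way to store the given helicity.
In a real motion the material spheres can wrinkle, and the energy does not
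control their slopes. However, the flux is a divergence, so wrinkles of small
amplitude change it only slightly in a weak norm, and this turns out to be
enough. An exact cancellation removes the error of first order in the radial
displacement, so the result holds at a fixed finite stratification and not
only in a limit.

Several ingredients are known. Adding conserved quantities to the energy is
Arnol$'$d's method, see \cite{AK,HMRW}. That stratification limits the flux
through spherical shells is part of the physical discussion in
Braithwaite \cite{B08}. To handle perturbations that change the conserved
quantities, we compare with the equilibrium carried along by the perturbed
flow, as Burton \cite{Burton} and Burton, Nussenzveig Lopes \& Lopes Filho
\cite{BLL} do for planar vortices. The theorems are stated in Section
\ref{Defs}, and their limitations are discussed in Section \ref{Further}.

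\section{Notation and Definitions.}\label{Defs}

Fix $R\geq1$ and $\gamma>1$, and write
\[
\Omega=\{x\in\bbR^3 : |x|<R\},\qquad \Omega_1=\{|x|<1\},\qquad s(x)=\half|x|^2 .
\]
Integrals are over $\Omega$ unless stated otherwise, and $\|\cdot\|$ is the
norm of $L^2$. The equations of ideal MHD for a gas in a fixed gravitational
potential $U$ are
\begin{equation}\label{mhd}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\qquad
\partial_t p+u\cdot\nabla p+\gamma p\dv u=0,\\
\rho(\partial_t u+u\cdot\nabla u)+\nabla p+\rho\nabla U=\curl B\times B,\\
\partial_t B=\curl(u\times B),\qquad \dv B=0,
\end{cases}
\end{equation}
with $u$ and $B$ tangent to $\partial\Omega$. The energy is
\[
\EE=\int\Big(\half\rho|u|^2+\frac{p}{\gamma-1}+\rho U+\half|B|^2\Big)\rd x .
\]

A {\em stably stratified star} is a triple $\bar\rho,\bar p,U$ of $C^1$
functions of $s\in[0,\half R^2]$ such that, on this closed interval,
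\begin{equation}\label{strat}
\bar\rho>0,\quad \bar p>0,\quad \bar p'=-\bar\rho\,U',\quad U'>0,\quad
(\bar p\,\bar\rho^{-\gamma})'>0 .
\end{equation}
The last condition is Schwarzschild's criterion that entropy increases
outwards. The isothermal sphere $\bar\rho=\bar p=\exp(-s)$, $U=s$ is an
example. We regard functions of $s$ also as functions of $x$.

Let $j(z)=3(\sin z-z\cos z)/z^3$, which solves $j''+4j'/z+j=0$, and let
$\lambda\approx5.76$ be the first positive zero of $j'$. Then $j$ decreases on
$[0,\lambda]$, and $j(\lambda)<0$ by the differential equation. Put
$c=-\lambda^2j(\lambda)>0$ and, with $r=|x|$,
\[
\varphi=j(\lambda r)-j(\lambda)\quad(r\le1),\qquad \varphi=0\quad(r\geq1).
\]
Thus $\varphi>0$ in $\Omega_1$, $\varphi(1)=\varphi'(1)=0$, and
\begin{equation}\label{ode}
\varphi''+\frac4r\varphi'+\lambda^2\varphi=c\qquad(r<1).
\end{equation}
We write $\varphi=f(s)$. The function $f$ has a Lipschitz derivative on
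$[0,\infty)$ and vanishes on $[\half,\infty)$.
For $a\in\bbR^3$, {\em Prendergast's field} with axis $a$ is
\[
B_a=\curl(\varphi\,a\times x)+\lambda\varphi\,a\times x .
\]
We put $\psi_a=\varphi|a\times x|^2$ and $\KK=\{B_a: a\in\bbR^3\}$, and we write
$\bar B$, $\bar\psi$ when $a=(0,0,1)$. By Lemma \ref{lmB} below, for every unit
vector $e$ and all small $\epsilon>0$,
\begin{equation}\label{equil}
u=0,\qquad\rho=\bar\rho,\qquad p=p_e:=\bar p-c\epsilon^2\psi_e,\qquad
B=\epsilon B_e
\end{equation}
is a steady solution of \eqref{mhd}.

Let $V$ be the space of divergence-free fields in $L^2(\bbR^3)$ that vanish
outside $\Omega$. They are orthogonal to $\nabla w$ for all $w\in H^1(\Omega)$.
The {\em helicity} of $B\in V$ is $H(B)=\int A\cdot B$, where
$A\in L^2(\Omega)$ is any field with $\curl A=B$, and $H(\cdot,\cdot)$ is the
associated symmetric bilinear form. The Biot--Savart operator is compact on
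$L^2(\Omega)$, so $H$ is a bounded quadratic form on $V$, continuous along
weakly convergent sequences.

A {\em deformation} is a bi-Lipschitz map $X\mapsto\Phi(X)$ of $\Omega$ onto
itself with $J:=\det\nabla\Phi>0$ a.e. It acts on magnetic fields by
$(\Phi_*B_0)\circ\Phi=J^{-1}(B_0\cdot\nabla)\Phi$. We measure its radial
displacement and its compression by $\Theta=\Theta(\Phi)\geq0$, where
\[
\Theta^2=\int\Big(\big(s(\Phi(X))-s(X)\big)^2+g(J)\Big)\rd X,\qquad
g(J)=\frac{J^{1-\gamma}-1}{\gamma-1}+J-1 .
\]
Note that $\Theta$ vanishes for every volume-preserving deformation that maps
each sphere to itself. For $a\in\bbR^3$ we also define
\[
D(a)=2c\int\varphi(X)\,\big(X_3-a\cdot\Phi(X)\big)^2\rd X .
\]

\begin{definition}\label{adm}
An {\em admissible motion} with initial data $(\rho_0,u_0,p_0,B_0)$, where
$\rho_0,p_0>0$ and $B_0\in V$, is a family $(\rho,u,p,B)(t)$, $0\le t<T\le\infty$,
such that $\EE(t)\le\EE(0)$ and, for each $t$, there is a deformation $\Phi$ with
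\[
\rho\circ\Phi=\rho_0/J,\qquad p\circ\Phi\geq p_0J^{-\gamma},\qquad B=\Phi_*B_0 .
\]
\end{definition}

Every $C^1$ solution of \eqref{mhd} is an admissible motion, with $\Phi$ the
particle map and with equality throughout. For local existence of smooth
solutions with this boundary condition see \cite{YM}. The inequalities allow
entropy to be produced by viscosity or by shocks, as long as the particle map
is bi-Lipschitz. We need no bound on its Lipschitz constant.

Our main result is the following.

\begin{theorem}\label{thm1}{\bf (Stability Theorem.)}
For every stably stratified star there are $\epsilon_0>0$ and $C>0$ with the
following property. Let $0<\epsilon\le\epsilon_0$ and $0<\delta\le\epsilon^2$,
and suppose that, for some unit vector $e_0$,
\[
\|\sqrt{\rho_0}\,u_0\|+\|\rho_0-\bar\rho\|_{L^1}+\|p_0-p_{e_0}\|_{L^\infty}
+\|B_0-\epsilon B_{e_0}\|\le\delta .
\]
Then every admissible motion with these data satisfies, for all $0\le t<T$,
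\[
\min_{|e|=1}\Big(\|\sqrt\rho\,u\|+\|\rho-\bar\rho\|_{L^1}+\|p-p_e\|_{L^1}
+\|B-\epsilon B_e\|\Big)\le C\delta^{1/2}.
\]
\end{theorem}

\noindent
It is deduced from an inequality that involves only the magnetic field.

\begin{theorem}\label{thm2}{\bf (Minimization Theorem.)}
There are $\kappa,C>0$, depending only on $R$ and $\gamma$, with the following
property. Let $B_0\in V$ with $\delta:=\|B_0-\bar B\|\le1$, let $\Phi$ be any
deformation, and let $B=\Phi_*B_0$. Then, for some unit vector $e$,
\begin{equation}\label{main}
\kappa\big(\|B-B_e\|^2+D(e)\big)\le
\|B\|^2-\|\bar B\|^2+2c\int\bar\psi\,(J-1)\rd X+C(\Theta^2+\delta).
\end{equation}
\end{theorem}

\noindent{\bf Remarks.}
In Theorem \ref{thm1}, $\epsilon_0$ does not depend on $\delta$, so each family
\eqref{equil} with $\epsilon\le\epsilon_0$ is stable in the sense of Lyapunov.
The number $\epsilon^2$ measures the ratio of magnetic to gas pressure, which is
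very small inside real stars.

Theorem \ref{thm2} is global, since $\Phi$ need not be close to a rotation.
The integral in \eqref{main} is the first-order work against the pressure deficit
$c\bar\psi$, and the term $C\Theta^2$ will be paid for by the stratification.

\section{Helicity, Radial Flux and Theorem \ref{thm2}.}

We begin with the conservation laws and some identities for $B_a$.
Throughout, $\sigma(z)=(\half-z)_+$.

\begin{lemma}\label{lmA}
Let $B_0\in V$ and $B=\Phi_*B_0$. Then $B\in V$, $H(B)=H(B_0)$, and
\begin{equation}\label{frozen}
\int\chi\,B\cdot\nabla w\rd x=\int\chi(\Phi)\,B_0\cdot\nabla(w\circ\Phi)\rd X
\end{equation}
for bounded measurable $\chi$ and Lipschitz $w$.
\end{lemma}

\begin{proof}
Formula \eqref{frozen} is the chain rule and a change of variables. With
$\chi=1$ it shows that $B\in V$. Choose $A_0\in H^1(\Omega)$ with
$\curl A_0=B_0$ and put $A\circ\Phi=(\nabla\Phi)^{-T}A_0$. Pull-back by a
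bi-Lipschitz map commutes with the exterior derivative, so $\curl A=B$.
Finally $(A\cdot B)\circ\Phi=J^{-1}A_0\cdot B_0$.
\end{proof}

\begin{lemma}\label{lmB}
For $a\in\bbR^3$ and $B\in V$ we have
\begin{gather}
x\cdot B_a=2\varphi\,a\cdot x,\qquad
a\cdot B_a=2|a|^2f(s)+\big(2|a|^2s-(a\cdot x)^2\big)f'(s),\label{comp}\\
\curl B_a\times B_a=-c\nabla\psi_a,\label{force}\\
\int B_a\cdot B-\lambda H(B_a,B)=-c\int\sigma(s)\,a\cdot B
=-c\int_{\Omega_1}(a\cdot x)(x\cdot B).\label{EL}
\end{gather}
In particular,
\begin{equation}\label{Z}
\lambda H(\bar B)=\|\bar B\|^2+Z>0,\qquad Z:=2c\int\varphi\,x_3^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\curl(\varphi\,a\times x)=2f(s)a+f'(s)(|x|^2a-(a\cdot x)x)$, which gives
\eqref{comp}. The field $\varphi\,a\times x$ is divergence-free and of class
$C^{1,1}$, and by \eqref{ode} its Laplacian is $(c-\lambda^2\varphi)\,a\times x$
in $\Omega_1$. Hence
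\[
\curl B_a=\lambda B_a-c\,(a\times x)1_{\Omega_1}.
\]
Since $(a\times x)\times\curl(\varphi\,a\times x)=\nabla\psi_a$, we obtain
\eqref{force}. Also $\curl(\sigma(s)a)=(a\times x)1_{\Omega_1}$, so
$\lambda^{-1}(B_a+c\sigma(s)a)$ is a vector potential for $B_a$. This gives the
first equality in \eqref{EL}. The second holds because $B$ is orthogonal to
$\nabla(\sigma(s)\,a\cdot x)$. Taking $B=B_a=\bar B$ gives \eqref{Z}.
\end{proof}

Define $h=c/(2\varphi)$ in $\Omega_1$ and $h=+\infty$ elsewhere. With the
convention $\infty\cdot0=0$, put
\[
Q(B)=\|B\|^2-\lambda H(B)+\int h\,(x\cdot B)^2 .
\]

\begin{lemma}\label{lmC}{\bf (The dipole is optimal.)}
For $B\in V$ we have $Q(B)\geq0$, with equality only if $B\in\KK$.
\end{lemma}

\begin{proof}
We use the poloidal-toroidal decomposition, see \cite{Backus}. Write $x=r\omega$.
Let $Y$ run through a real orthonormal basis of spherical harmonics of degrees
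$\ell\geq1$, and put $\Lambda=\ell(\ell+1)$. Expanding in vector spherical
harmonics and using $\dv B=0$, we get
\[
B=\sum_Y\Big(\frac{\beta}{r^2}\,Y\omega+\frac{\beta'}{\Lambda r}\,\nabla_SY
+\frac{\tau}{r}\,\nabla_SY\times\omega\Big),
\]
with coefficients $\beta=\beta_Y\in H^1_{\rm loc}(0,\infty)$ and
$\tau=\tau_Y\in L^2(0,\infty)$. There is no term with $\ell=0$, because the
total flux through each sphere is zero. Then
\begin{equation}\label{modes}
\|B\|^2=\sum_Y\int_0^\infty\Big(\frac{\beta^2}{r^2}+\frac{\beta'^2}{\Lambda}
+\Lambda\tau^2\Big)\rd r,\qquad
H(B)=2\sum_Y\int_0^\infty\beta\tau\rd r .
\end{equation}
To check the second formula, take $B$ smooth and expand a potential as
$A=\sum(\alpha Y\omega+r^{-1}\mu\nabla_SY+r^{-1}\nu\nabla_SY\times\omega)$,
including the term $\ell=0$, which does not contribute.
Then $\curl A=B$ gives $\beta=\Lambda\nu$ and $\tau=\alpha-\mu'$, so
$\int A\cdot B=\sum\int(\alpha\beta+\mu\beta'+\Lambda\nu\tau)\rd r
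=2\sum\int\beta\tau\rd r$. The general case follows by mollification.

We may suppose $Q(B)<\infty$. The last term of $Q$ equals
$\sum\int h\beta^2\rd r$, so every $\beta$ vanishes for $r\geq1$. With
$W=r^{-2}+h$, completing the square in $\tau$ gives
\begin{multline}\label{squares}
Q(B)=\sum_Y\bigg\{\Lambda\int_0^\infty\Big(\tau-\frac{\lambda\beta}{\Lambda}\Big)^2\rd r
+\Big(1-\frac2\Lambda\Big)\int_0^1W\beta^2\rd r\\
+\frac1\Lambda\int_0^1\big(\beta'^2+(2W-\lambda^2)\beta^2\big)\rd r\bigg\}.
\end{multline}
The function $n=r^2\varphi$ is positive on $(0,1)$, and \eqref{ode} says exactly
that $n''=(2W-\lambda^2)n$. Therefore
\begin{equation}\label{ground}
\int_0^1\big(\beta'^2+(2W-\lambda^2)\beta^2\big)\rd r
\geq\int_0^1n^2\big((\beta/n)'\big)^2\rd r .
\end{equation}
Indeed, equality holds if $\beta$ has compact support in $(0,1)$. Since
$W\geq\mbox{const.}\,(r^{-2}+(1-r)^{-2})$ and $\int W\beta^2<\infty$, cutting off
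$\beta$ near $0$ and $1$ changes the left side arbitrarily little, and Fatou's
lemma applies on the right.

As $\Lambda\geq2$, every term in \eqref{squares} is non-negative. If all vanish,
then $\beta=0$ for $\ell\geq2$, $\beta$ is a multiple of $n$ for $\ell=1$, and
$\tau=\lambda\beta/\Lambda$. These fields form a space of dimension at most three.
It contains $\KK$, because $Q(B_a)=0$ by \eqref{comp} and \eqref{EL}, so it
equals $\KK$.
\end{proof}

The next lemma lets us replace the radial flux by any function that is close to
it in a weak norm. Put $h_M=\min\{h,M\}$ and
\[
\|w\|_*=\sup\Big\{\int w\chi\ :\ \chi\in C^1(\overline\Omega),\
|\chi|+|\nabla\chi|\le1\Big\}.
\]

\begin{lemma}\label{lmD}{\bf (Weak coercivity.)}
There is $M\geq2$ such that, for all $B\in V$ orthogonal to $\KK$ in $L^2$ and
all $m\in L^2(\Omega)$,
\[
\|B\|^2-\lambda H(B)+\Big(1-\frac1M\Big)\int h_Mm^2+M\|x\cdot B-m\|_*^2
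\geq\frac1M\|B\|^2 .
\]
\end{lemma}

\begin{proof}
Suppose the inequality fails for $M=k$ and a pair $B^k,m^k$, for every integer
$k\geq2$. Then $B^k\neq0$, and we may assume $\|B^k\|=1$. Since $H(B^k)$ is
bounded, $\int h_k(m^k)^2$ is bounded and $\|x\cdot B^k-m^k\|_*\to0$. The
weights $h_k$ have a common positive lower bound. So along a subsequence
$B^k\rightharpoonup B$ and $m^k\rightharpoonup x\cdot B$ in $L^2$, and
$H(B^k)\to H(B)$. For each fixed $M$ we have
$\int h_M(x\cdot B)^2\le\liminf\int h_k(m^k)^2$. Letting $M\to\infty$, we find
\[
1-\lambda H(B)+\int h\,(x\cdot B)^2\le0 .
\]
As $\|B\|\le1$, this gives $Q(B)\le0$, so $B\in\KK$ by Lemma \ref{lmC}. But $B$
is orthogonal to $\KK$. Hence $B=0$, and the last display reads $1\le0$.
\end{proof}

Given a deformation, we write $\zeta=s\circ\Phi^{-1}$ and $\theta=\zeta-s$.
The level sets of $\zeta$ are the deformed spheres.

\begin{lemma}\label{lmE}
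We have $\|\theta\|+\int|J-1|\rd X\le C\Theta$. If $0<\eta\le\half$ and
\[
E=\big\{X\in\Omega: |J-1|>\eta\ \mbox{ or }\ |s(\Phi)-s|>\eta\big\},
\]
then
\[
\int_{\Omega\setminus E}(J-1)^2\rd X\le C\Theta^2,\qquad
\int_E(1+J)\rd X\le C_\eta\min\{\Theta,\Theta^2\}.
\]
\end{lemma}

\begin{proof}
The function $g$ is convex, with $g(1)=g'(1)=0$ and $g''(1)>0$. Thus
$\min\{|J-1|,(J-1)^2\}\le Cg(J)$, and $1+J\le C_\eta g(J)$ when $|J-1|>\eta$.
This yields both displayed bounds with $\Theta^2$ on the right, as well as
$\int|J-1|\le C(\Theta+\Theta^2)$. Since $\int(1+J)=2|\Omega|$, the powers
$\Theta^2$ may be replaced by $\Theta$ where claimed. Finally
$\|\theta\|^2=\int(s(\Phi)-s)^2J\rd X\le C\Theta^2$, on treating the sets
$\{J\le2\}$ and $\{J>2\}$ separately.
\end{proof}

\bigskip

\noindent{\bf Proof of Theorem \ref{thm2}.}
The integral in \eqref{main} and $D(e)$ are bounded by constants. So, for
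$\kappa\le\frac14$, \eqref{main} is trivial when $\|B\|$ exceeds a suitable
constant $L$. Assume $\|B\|\le L$ and write
\[
B=B_a+B',\qquad B'\perp\KK .
\]
Then $|a|$ and $\|B'\|$ are bounded. We abbreviate $D=D(a)$. In integrals with
respect to $X$, the function $\varphi$ is evaluated at $X$.

\medskip
\noindent{\em Step 1: the radial flux.}
Take $M$ from Lemma \ref{lmD}, let $\eta$ be small depending on $M$, and let $E$
be as in Lemma \ref{lmE}. Define $m$ by
\[
m\circ\Phi=2\varphi\,(X_3-a\cdot\Phi)\,1_{\Omega\setminus E}.
\]
The function $1/h_M=\max\{2f(s)/c,1/M\}$ is Lipschitz in $s$. Hence outside $E$
we have $1/h_M(\Phi)\geq(1-CM\eta)\,2\varphi(X)/c$ and $J\le1+\eta$. We fix
$\eta$ so small that
\begin{equation}\label{m1}
\Big(1-\frac1M\Big)\int h_Mm^2\rd x
\le\Big(1-\frac1M\Big)\frac{1+\eta}{1-CM\eta}\,D\le\Big(1-\frac1{2M}\Big)D .
\end{equation}

Let $|\chi|+|\nabla\chi|\le1$. We have $x\cdot B=B\cdot\nabla\zeta-B\cdot\nabla\theta$,
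and $B$ is orthogonal to $\nabla(\chi\theta)$. So by \eqref{frozen} and
\eqref{comp},
\begin{align*}
\int\chi\,x\cdot B\rd x&=\int\chi(\Phi)\,X\cdot B_0\rd X+\int\theta\,B\cdot\nabla\chi\rd x\\
&=\int\chi(\Phi)\,2\varphi X_3\rd X+O(\delta+\Theta).
\end{align*}
Replacing $f(s)$ by $f(\zeta)$ and changing variables, we also get
\[
\int\chi\,x\cdot B_a\rd x=\int\chi(\Phi)\,2\varphi\,(a\cdot\Phi)J\rd X+O(\Theta).
\]
Therefore $\int\chi\,(x\cdot B'-m)\rd x$ equals
\[
\int\chi(\Phi)\,2\varphi X_3(1-J)\rd X
+\int_E\chi(\Phi)\,2\varphi\,(X_3-a\cdot\Phi)J\rd X+O(\delta+\Theta),
\]
and Lemma \ref{lmE} gives
\begin{equation}\label{m2}
\|x\cdot B'-m\|_*\le C(\Theta+\delta).
\end{equation}
Lemma \ref{lmD}, with \eqref{m1} and \eqref{m2}, now yields
\begin{equation}\label{step1}
\|B'\|^2-\lambda H(B')+D\geq\frac1{2M}\big(\|B'\|^2+D\big)-C(\Theta^2+\delta^2).
\end{equation}

\medskip
\noindent{\em Step 2: the amplitude.}
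By Lemma \ref{lmA}, $H(B)=H(B_0)=H(\bar B)+O(\delta)$. On the other hand
$H(B)=|a|^2H(\bar B)+2H(B_a,B')+H(B')$, and the last two terms are $O(\|B'\|)$.
Since $H(\bar B)>0$,
\begin{equation}\label{step2}
\big||a|^2-1\big|\le C(\|B'\|+\delta).
\end{equation}

\medskip
\noindent{\em Step 3: the cancellation.}
By \eqref{frozen} with $w=a\cdot x$, and an integration by parts,
\begin{align*}
\int\sigma(\zeta)\,a\cdot B\rd x&=\int\sigma(s)\,B_0\cdot\nabla(a\cdot\Phi)\rd X
=\int_{\Omega_1}(a\cdot\Phi)(X\cdot B_0)\rd X\\
&=\int2\varphi X_3\,(a\cdot\Phi)\rd X+O(\delta).
\end{align*}
Expanding the square in $D$, we obtain
\[
Z=D+2c\int\sigma(\zeta)\,a\cdot B\rd x-2c\int\varphi\,(a\cdot\Phi)^2\rd X+O(\delta).
\]
By \eqref{EL} and \eqref{comp},
\begin{multline*}
\|B\|^2-\lambda H(B)=\|B'\|^2-\lambda H(B')\\
-2c\int\sigma(s)\,a\cdot B\rd x+2c\int\varphi\,(a\cdot x)^2\rd x .
\end{multline*}
We add these two identities. By \eqref{Z}, the left sides sum to
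$\|B\|^2-\|\bar B\|^2+O(\delta)$. The term
$\int(\sigma(\zeta)-\sigma(s))\,a\cdot B'$ is $O(\Theta\|B'\|)$. Hence
\begin{equation}\label{ident}
\|B\|^2-\|\bar B\|^2=\|B'\|^2-\lambda H(B')+D+2cS+O(\Theta\|B'\|+\delta),
\end{equation}
where
\[
S=\int\big(\sigma(\zeta)-\sigma(s)\big)\,a\cdot B_a\rd x
+\int\varphi\,(a\cdot x)^2\rd x-\int\varphi\,(a\cdot\Phi)^2\rd X .
\]

Each part of $S$ could be of first order in $\theta$, which would be too large.
To see the cancellation, put $F(x,z)=\big(2|a|^2z-(a\cdot x)^2\big)f(z)$ and
\[
P=\big(\sigma(\zeta)-\sigma(s)\big)\,a\cdot B_a+F(x,\zeta)-F(x,s).
\]
By \eqref{comp}, $\partial_zF(x,s)=a\cdot B_a$. So
$F(x,\zeta)-F(x,s)=\theta\,a\cdot B_a+O(\theta^2)$. We claim that also
\[
\big(\sigma(\zeta)-\sigma(s)\big)\,a\cdot B_a=-\theta\,a\cdot B_a+O(\theta^2).
\]
There is no error if $s\geq\half$, where $B_a=0$, or if $s,\zeta\le\half$.
If $s<\half<\zeta$, the error is $(\zeta-\half)\,a\cdot B_a$, with
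$\zeta-\half\le\theta$ and $|B_a|\le C(\half-s)\le C\theta$. This proves the
claim, and so $|P|\le C\theta^2$.
The change of variables
$\int F(x,\zeta)\rd x=\int\varphi\,(|a|^2|X|^2-(a\cdot\Phi)^2)J\rd X$ shows that
\[
S=\int P\rd x+\int(J-1)\,\varphi\,\big((a\cdot\Phi)^2-|a|^2|X|^2\big)\rd X .
\]
Since $\bar\psi=\varphi\,(|X|^2-X_3^2)$, it follows that
\[
S+\int\bar\psi\,(J-1)
=\int(J-1)\,\varphi\,\big((a\cdot\Phi)^2-X_3^2+(1-|a|^2)|X|^2\big)\rd X+O(\Theta^2).
\]
The part containing $(a\cdot\Phi)^2-X_3^2$ is $O(\Theta^2)$ on $E$, and it is
$O(\Theta D^{1/2})$ outside $E$ by the Cauchy--Schwarz inequality. For the
remaining part we use \eqref{step2} and Lemma \ref{lmE}. Thus
\begin{equation}\label{step3}
\Big|S+\int\bar\psi\,(J-1)\Big|\le C\Theta\big(\Theta+D^{1/2}+\|B'\|+\delta\big).
\end{equation}

\medskip
\noindent{\em Step 4: conclusion.}
From \eqref{step1}, \eqref{ident}, \eqref{step3} and Young's inequality,
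\[
\|B\|^2-\|\bar B\|^2+2c\int\bar\psi\,(J-1)
\geq\frac1{4M}\big(\|B'\|^2+D\big)-C(\Theta^2+\delta).
\]
Choose a unit vector $e$ with $a=|a|e$. Then $|a-e|\le C(\|B'\|+\delta)$ by
\eqref{step2}. Hence $\|B-B_e\|^2+D(e)\le C(\|B'\|^2+D+\delta^2)$, and
\eqref{main} follows.
\hfill\qedsymbol

\section{Stratification and Theorem \ref{thm1}.}

The next lemma is a quantitative form of the positivity of available potential
energy, for which see Andrews \cite{Andrews}.

\begin{lemma}\label{lmF}
For a stably stratified star there is $\kappa_0>0$ such that every deformation
satisfies
\[
\int\Big(\bar p\,\frac{J^{1-\gamma}-1}{\gamma-1}+\bar\rho\,\big(U(\Phi)-U\big)\Big)\rd X
\geq\kappa_0\Theta^2 .
\]
\end{lemma}

\begin{proof}
Write $y=s(X)$, $z=s(\Phi(X))$ and $\mu=\bar p(z)-\bar p(y)$. Adding
$\int(\bar p(z)J-\bar p(y))\rd X=0$ turns the left side into $\int I\rd X$, where
\[
I=\bar p(y)g(J)+\mu(J-1)+\big[\mu+\bar\rho(y)(U(z)-U(y))\big].
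\]
For $A>0$ and $A+\mu>0$, elementary calculus gives
\begin{equation}\label{leg}
\min_{J>0}\big(Ag(J)+\mu(J-1)\big)
=\frac{\gamma}{\gamma-1}\big(A^{1/\gamma}(A+\mu)^{1-1/\gamma}-A\big)-\mu .
\end{equation}
With $A=\bar p(y)$ we get $I\geq I_*(y,z)$, where
\[
I_*=\frac{\gamma}{\gamma-1}\big(\bar p(y)^{1/\gamma}\bar p(z)^{1-1/\gamma}-\bar p(y)\big)
+\bar\rho(y)\big(U(z)-U(y)\big).
\]
By \eqref{strat}, $k=\bar\rho\,\bar p^{-1/\gamma}$ has $k'<0$, and
\[
I_*(y,y)=0,\qquad \partial_zI_*=\bar p(y)^{1/\gamma}\,U'(z)\,\big(k(y)-k(z)\big).
\]
Hence $I\geq b_1(z-y)^2$ for some $b_1>0$.

Next take $A=\bar p(y)-b_2$, where $b_2=\half\min\bar p$. Both $A$ and $A+\mu$ lie
in a fixed compact subset of $(0,\infty)$, so the right side of \eqref{leg} is
$O(\mu^2)$. The square bracket in $I$ equals
$\int_y^z(\bar\rho(y)-\bar\rho)U'=O((z-y)^2)$. Therefore
$I\geq b_2g(J)-C(z-y)^2$. A convex combination of the two lower bounds for $I$
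completes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.}
After a rotation we may assume $e_0=(0,0,1)$. We take $\epsilon_0\le1$, and no
constant below depends on $\epsilon$, $\delta$ or $t$. Fix $t$, let $\Phi$ be as
in Definition \ref{adm}, and put
\[
G=\int\big(p(\Phi)J-p_0J^{1-\gamma}\big)\rd X\geq0 .
\]
Changing variables, we have
\[
\EE(t)=\half\|\sqrt\rho\,u\|^2+\frac{G}{\gamma-1}
+\int\Big(\frac{p_0J^{1-\gamma}}{\gamma-1}+\rho_0U(\Phi)\Big)\rd X+\half\|B\|^2 .
\]
We compare this with the equilibrium carried by the same map $\Phi$. Since
$J^{1-\gamma}\le C(1+g(J))$, replacing $p_0,\rho_0$ by $p_{e_0},\bar\rho$ changes
the integral by at most $C\delta(1+\Theta^2)$. Also $\EE(0)$ is within $C\delta$
of the energy of the equilibrium. So $\EE(t)\le\EE(0)$ implies
\begin{equation}\label{en}
\half\|\sqrt\rho\,u\|^2+\frac{G}{\gamma-1}+\Pi\le C\delta(1+\Theta^2),
\end{equation}
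where
\[
\Pi=\int\Big(p_{e_0}\frac{J^{1-\gamma}-1}{\gamma-1}+\bar\rho\,(U(\Phi)-U)\Big)\rd X
+\half\big(\|B\|^2-\epsilon^2\|\bar B\|^2\big).
\]
Insert $p_{e_0}=\bar p-c\epsilon^2\bar\psi$ and
$(J^{1-\gamma}-1)/(\gamma-1)=g(J)-(J-1)$. Lemma \ref{lmF} gives
\[
\Pi\geq(\kappa_0-C\epsilon^2)\Theta^2
+\frac{\epsilon^2}{2}\Big(\|B/\epsilon\|^2-\|\bar B\|^2+2c\int\bar\psi\,(J-1)\Big).
\]
Theorem \ref{thm2} applies to $B_0/\epsilon$, because $\delta/\epsilon\le1$. It
provides a unit vector $e$ with
\begin{equation}\label{pot}
\Pi\geq(\kappa_0-C\epsilon^2)\Theta^2
+\frac\kappa2\big(\|B-\epsilon B_e\|^2+\epsilon^2D(e)\big)-C\delta .
\end{equation}
Recall that $\delta\le\epsilon^2$. If $\epsilon_0$ is small enough, \eqref{en} and
\eqref{pot} give
\begin{equation}\label{all}
\|\sqrt\rho\,u\|^2+G+\Theta^2+\|B-\epsilon B_e\|^2+\epsilon^2D(e)\le C\delta .
\end{equation}

It remains to estimate the density and the pressure. By Lemma \ref{lmE},
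\[
\|\rho-\bar\rho\|_{L^1}=\int|\rho_0-\bar\rho(\Phi)J|\rd X\le C(\delta+\Theta).
\]
From the definition of $\psi_e$,
\[
|p_e(\Phi)-p_{e_0}(X)|\le C|s(\Phi)-s(X)|+C\epsilon^2\varphi(X)\,|X_3-e\cdot\Phi| .
\]
Moreover $|J^{1-\gamma}-1|\le C(g(J)+|J-1|)$, and $\Theta\le C$. Hence
\[
\|p-p_e\|_{L^1}\le G+\int|p_0J^{1-\gamma}-p_e(\Phi)J|\rd X
\le G+C\big(\delta+\Theta+\epsilon^2D(e)^{1/2}\big).
\]
By \eqref{all}, both norms are at most $C\delta^{1/2}$.
\hfill\qedsymbol

\medskip

\noindent{\bf Remark.}
When $\delta=0$, $\Pi$ is the change in potential energy caused by deforming the
equilibrium. So \eqref{pot} shows that, for $\epsilon\le\epsilon_0$, the
equilibrium is a global minimizer of potential energy among all its
deformations.

\section{Further Remarks.}\label{Further}

The constants in Theorem \ref{thm1} depend on the radius $R$. To show that a
wall is not needed, we consider the Boussinesq equations in the whole of
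$\bbR^3$,
\[
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla\pi=\curl B\times B+N^2(\vartheta-s)\,x,\\
\partial_t\vartheta+u\cdot\nabla\vartheta=0,\qquad
\partial_tB=\curl(u\times B),\qquad \dv u=\dv B=0,
\end{cases}
\]
where $N$ measures the stratification. Here $u=0$, $\vartheta=s$, $B=B_e$ is
steady. We call a motion admissible if
$\|u\|^2+\|B\|^2+N^2\|\vartheta-s\|^2$ never exceeds its initial value and, at
each time, $B=\Phi_*B_0$ and $\vartheta\circ\Phi=\vartheta_0$ for some
bi-Lipschitz map $\Phi$ of $\bbR^3$ onto itself with $J=1$.

\begin{theorem}\label{thm3}
There are absolute constants $N_0$ and $C$ with the following property. Let
$N\geq N_0$, let $B_0$ be divergence-free with compact support, and suppose
\[
\|u_0\|+\big\|(1+|x|)(B_0-\bar B)\big\|+N\|\vartheta_0-s\|\le\delta\le1 .
\]
Then every admissible motion in $\bbR^3$ with these data satisfies, at all times,
\[
\|u\|+\min_{|e|=1}\|B-B_e\|+N\|\vartheta-s\|\le C\delta^{1/2}.
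\]
\end{theorem}

\begin{proof}
Take $\Omega=\bbR^3$, let $V$ consist of the compactly supported divergence-free
fields in $L^2$, and let $\|\cdot\|_*$ be the norm of $H^{-3}(\bbR^3)$. The test
functions $\chi$ are then bounded in both $L^2$ and $C^1$.
Lemmas \ref{lmA} and \ref{lmB} are unchanged. We go through the other places
where boundedness of $\Omega$ was used.

Put $T_B=\sum_Yr^{-1}\tau_YY$. By \eqref{modes}, $\|T_B\|\le\|B\|$ and
\begin{equation}\label{HT}
H(B)=2\int T_B\,(x\cdot B).
\end{equation}
On each sphere, $T_B$ depends only on the values of $B$ on that sphere. We use
\eqref{HT} to define $H$ for all divergence-free $B\in L^2$ with $x\cdot B\in L^2$.
Lemma \ref{lmC} holds for such fields, with the same proof.

For $B\in V$ and $0<l\le1$, let the subscript $l$ denote mollification at scale
$l$. Helicity is given by a Fourier multiplier of size $|\xi|^{-1}$, and
$\|x\cdot B_l-(x\cdot B)_l\|\le l\|B\|$. So for every $m\in L^2$,
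\begin{equation}\label{moll}
\begin{gathered}
|H(B)-H(B_l)|\le Cl\|B\|^2,\\
\|x\cdot B_l-m_l\|\le l\|B\|+Cl^{-3}\|x\cdot B-m\|_* .
\end{gathered}
\end{equation}
With $l=1$ this gives
\begin{equation}\label{Hb}
|H(B)|\le C\|B\|\big(\|B\|+\|m\|+\|x\cdot B-m\|_*\big).
\end{equation}

In the proof of Lemma \ref{lmD}, \eqref{Hb} still shows that $\int h_k(m^k)^2$ is
bounded and that $\|x\cdot B^k-m^k\|_*\to0$. In particular $m^k\to0$ in
$L^2(\bbR^3\setminus\Omega_1)$. By \eqref{HT} and \eqref{moll}, for fixed $l<1$,
\[
H(B^k)=2\int_{|x|<2}T_{B^k_l}\,(x\cdot B^k_l)+O(l)+o(1)\qquad(k\to\infty).
\]
The fields $B^k_l$ converge locally uniformly to $B_l$. Letting $k\to\infty$ and
then $l\to0$, we get $H(B^k)\to H(B)$. So Lemma \ref{lmD} holds.

We claim that, for some unit vector $e$ and with $\Theta=\|\theta\|$,
\begin{equation}\label{main3}
\kappa\|B-B_e\|^2\le\|B\|^2-\|\bar B\|^2+C(\Theta^2+\delta).
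\end{equation}
We may assume $\|B\|\le L$ and $\Theta\le1$, and we follow the proof of Theorem
\ref{thm2}. All terms containing $J-1$ vanish, and $|E|\le\Theta^2/\eta^2$.
In place of a uniform bound for $\Phi$ we have
$\int_{\Omega_1}|\Phi|^2\le\int_{\Omega_1}(1+2|s(\Phi)-s|)\le C$. By the
Cauchy--Schwarz inequality this bounds the integral over $E$ in Step 1 by
$C\Theta$, and it suffices for the $O(\delta)$ term in Step 3. It also gives
$\|m\|\le C$. The $O(\delta)$ term in Step 1 is at most
$\|\chi\|\,\|x\cdot(B_0-\bar B)\|$. If $|x|\geq1$ and $f(\zeta)\neq0$, then
\[
|x|^2\le1+2|\theta|,\qquad f(\zeta)\le C\min\{1,|\theta|,\theta^2\}.
\]
Hence $|x|\,|f(\zeta)-f(s)|\le C|\theta|$ and $|P|\le C\theta^2$ hold throughout
$\bbR^3$, as Steps 1 and 3 require. In Step 2,
$H(B_0)=H(\bar B)+O(\delta)$ follows from \eqref{HT}, while $H(B_a,B')$ and
$H(B')$ are $O(\|B'\|)$ by \eqref{EL}, \eqref{Hb} and \eqref{m2}. This proves
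\eqref{main3}.

Finally $\|\zeta-\vartheta\|=\|s-\vartheta_0\|$, since $\zeta$ and $\vartheta$ are
carried by the same volume-preserving map. So
$\Theta\le\|\vartheta-s\|+\delta/N$. Adding \eqref{main3} to the energy
inequality, we find for $N\geq1$ that
\[
\|u\|^2+\kappa\|B-B_e\|^2+(N^2-C)\|\vartheta-s\|^2\le C\delta ,
\]
and the theorem follows.
\end{proof}

We end with what these results leave open. The thresholds $\epsilon_0$ and $N_0$
are not explicit, because Lemma \ref{lmD} is proved by contradiction, and we do
not show that a threshold is necessary. The gravitational potential is held
fixed (the Cowling approximation), and the gas does not end at a free surface.
Self-gravity and a vacuum exterior would need further arguments. The estimates
hold for as long as the motion is admissible, and we make no claim of global
existence. Lastly, the proof rests on \eqref{frozen}, which resistivity
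destroys. It therefore does not conflict with the instability found in
\cite{Kaufman}, and it says nothing about time scales on which resistivity
matters.

\end{document}
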